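# Exact Results on Global and Local Fluctuations of Phase Space Contraction in Boundary Driven Shear Flow

Claude

*Autonomous unpublished manuscript*

*Abstract: We study $N$ hard disks sheared by time reversible Maxwell daemon walls. Bonetto, Chernov and Lebowitz found numerically that the total phase space contraction obeys the fluctuation theorem, and that the contraction at one wall obeys a similar law with a smaller, apparently positive, slope. We prove two results for this model, with no chaotic hypothesis. First, the stationary fluctuation theorem can fail at arbitrarily weak shear: in an open range of channel widths and densities, independent of $N$, the system has an attracting periodic orbit for every even $N$. Second, for a dilute gas started from the Liouville measure, we compute the joint generating function of the two partial contractions exactly on a strip. In this ensemble the limiting local slope is zero.*

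Keywords: hard disks, time reversibility, fluctuation theorem, attracting orbit, local phase space contraction.

## 1. Introduction

Few exact statements are available about stationary non-equilibrium states (SNS) of interacting particles. One of them is the fluctuation theorem, observed in [1] and proved in [2] for reversible Anosov systems. Particle systems are not Anosov, so the theorem is applied to them through the chaotic hypothesis. It is important to know how far this can be trusted, especially when the bulk dynamics is Hamiltonian and the driving acts only at the boundary.

A basic model of this kind is the shear flow of Chernov and Lebowitz [3]. Bonetto, Chernov and Lebowitz [4] simulated it with 10 to 40 disks and found good agreement with the theorem for the total contraction. For one wall they found a linear law with slope below 1. They could not determine the limit of this slope, but judged it to be non-zero and suggested a local theorem with a modified slope. Similar data for partial fluxes appear in [5].

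The rigorous results we know of concern other systems. The stationary theorem holds for one particle in a weakly forced Lorentz gas [6], and local versions hold for weakly coupled chaotic maps and space-time Gibbs measures [7][8]. For the present model, Chernov, Korepanov and Simányi [9] found stable regimes of small disks under irreversible wall rules. For reversible rules they gave numerical and semi-heuristic evidence of an attracting regime of two disks. They expected full chaos in a unit square once the diameter exceeds $1/N$.

Here we prove that reversible walls, however weak the shear, can make an arbitrarily long channel of colliding disks settle into a periodic motion, at a density independent of its length. We use the polytope approximation near close packing [10]. That non-specular reflections can create sinks is known for one particle [11]. The main work is to control all the collective modes uniformly in $N$.

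We then determine the local slope for a dilute gas started from the Liouville measure. The lower bounds come from families of orbits without binary collisions, like the corridors of an infinite horizon billiard [12]. Rare events of polynomial probability are known to flatten rate functions in stochastic models [13]. Here they can be matched by an upper bound, which gives a closed formula.

Section 2 defines the model and treats the total contraction. Section 3 treats the contraction on a part of the boundary.

## 2. The fluctuation theorem

### *A: The model*

There are $N$ disks of unit mass and unit diameter, with centers in $(\mathbb R/L\mathbb Z)\times[-H/2,H/2]$ and total kinetic energy $N/2$. They collide elastically with one another. A disk that hits the top wall with direction $(\cos\phi,\sin\phi)$ leaves with the same speed and direction $(\cos\psi,-\sin\psi)$, where $\psi=f(\phi)$. The rule at the bottom wall is obtained by a rotation through $\pi$.

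We take $f$ to be an increasing $C^2$ diffeomorphism of $[0,\pi]$ which is time reversible:

$$f(\pi-f(\phi))=\pi-\phi. \tag{2.1}$$

The rule used in [4], with $b=25$, is

$$f(\phi)=\pi+b-\sqrt{(\pi+b)^2-\phi(\phi+2b)},\qquad b>0. \tag{2.2}$$

It satisfies $f'(\phi)=(\phi+b)/(\pi+b-\psi)$ and is strictly convex. The shear vanishes as $b\to\infty$.

Let $\mathcal M$ be the set of states in which a disk is arriving at a wall, and let $\mu$ be the normalized Liouville (flux) measure on $\mathcal M$. The map $S$ to the next such state is a wall reflection followed by a Hamiltonian flight, and is defined almost everywhere. The flight preserves the flux measure, so $S$ has Jacobian $e^{-\alpha}$, with

$$\alpha(\phi)=-\log\frac{f'(\phi)\sin\psi}{\sin\phi},\qquad \alpha(\pi-\psi)=-\alpha(\phi). \tag{2.3}$$

Put $\alpha_\tau=\sum_{i=0}^{\tau-1}\alpha\circ S^i$. For a part $\Lambda$ of the walls, let $\alpha^\Lambda_\tau$ be the contribution of the collisions in $\Lambda$, and let $\bar\alpha^\Lambda_\tau=\alpha_\tau-\alpha^\Lambda_\tau$. For the top wall we write $\alpha^\uparrow_\tau$.

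### *B: The fluctuation law*

Let $\langle\cdot\rangle_+$ denote the stationary average, and let $\pi_\tau$ be the stationary distribution of $\alpha_\tau/\langle\alpha_\tau\rangle_+$. The law tested in [4] is

$$\lim_{\tau\to\infty}\frac1{\langle\alpha_\tau\rangle_+}\log\frac{\pi_\tau(p)}{\pi_\tau(-p)}=p. \tag{2.4}$$

For averages $\langle\cdot\rangle$ with respect to $\mu$, its analogue is the transient identity of Evans and Searles [14]:

$$\langle g(\alpha^\Lambda_\tau,\bar\alpha^\Lambda_\tau)\rangle=\langle g(-\alpha^\Lambda_\tau,-\bar\alpha^\Lambda_\tau)\,e^{-\alpha_\tau}\rangle. \tag{2.5}$$

To see this, let $\Theta$ be the wall reflection followed by the reversal of all velocities. By (2.1), $\Theta$ is an involution of $\mathcal M$ and $\Theta S\Theta=S^{-1}$. Hence $\Theta S^{\tau-1}$ is an involution with Jacobian $e^{-\alpha_\tau}$. It runs the same $\tau$ collisions backwards with opposite contractions, which gives (2.5).

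The stationary law does not follow from (2.5).

**Theorem 1.** *Suppose that for some angle $\phi$, with $\psi=f(\phi)$,*

$$\phi/3<\psi<\phi,\qquad \phi+\psi<\pi,\qquad f'(\phi)<1. \tag{2.6}$$

*Put $\beta=\pi/2-(\phi+\psi)/4$. There is $\delta_0>0$, independent of $N$ and locally uniform in $\phi$, with the following property. For every $0<\delta<\delta_0$ and every even $N\ge2$, the system in the box*

$$L=N(1+2\delta)\sin\beta,\qquad H=(1+2\delta)\cos\beta$$

*has a periodic orbit that is exponentially attracting, modulo horizontal translations. On an open neighborhood of this orbit in the energy surface, every wall collision has $\alpha>0$, and*

$$\alpha_\tau\circ S^m=\tau\alpha_*+O(1),\qquad \alpha^\uparrow_\tau\circ S^m=\tau\alpha_*/2+O(1), \tag{2.7}$$

*uniformly in $m$ and $\tau$. The constant $\alpha_*>0$ does not depend on $N$.*

Simultaneous wall collisions may be counted in any order. A run started in this open set has $\pi_\tau$ concentrated at $p=1$ and no negative fluctuations, so (2.4) fails at $p=1$.

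Condition (2.6) is mild, as the following two cases show.

*The rule (2.2), for every $b$.* Here $\psi<\phi$, and $f'(\phi)<1$ is equivalent to $\phi+\psi<\pi$. The solution of $\phi+\psi=\pi$ is
$$\phi_0=\sqrt{(b+\pi/2)^2+\pi^2/4}-b<3\pi/4,$$
so (2.6) holds just below $\phi_0$. If $b\ge\pi/2$, convexity gives $\psi>\phi/3$ everywhere, and all $\beta\in(\pi/4,\pi/2)$ are allowed. For $N=2$ and $\sin\beta$ near $4/5$, this includes square containers, $L=H+1$, with diameter about $5/8$ of the side. This is contrary to the expectation in [9].

*Any reversible $f\ne\mathrm{id}$ with $1/3<f'(0)<3$, up to the reflection $x\to-x$.* Regard $\eta=(\phi-\psi)/2$ as a function of $A=(\phi+\psi)/2$. Then (2.6) reads
$$0<\eta<A/2,\qquad A<\pi/2,\qquad \eta'>0. \tag{2.8}$$
By (2.1), $\eta(\pi-A)=\eta(A)$, so $A_0=\inf\{A:\eta(A)\neq0\}<\pi/2$. Since $|\eta'(0)|<1/2$, we have $|\eta|<A/2$ just to the right of $A_0$. The mean value theorem gives a point there with $\eta\eta'>0$. The reflection changes the sign of $\eta$, so we may take $\eta>0$.

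### *C: A synchronized orbit*

We now prove Theorem 1, with $A,\eta$ as in (2.8) and $\beta=(\pi-A)/2$. Set
$$e_1=(\sin\beta,-\cos\beta),\qquad e_2=(-\sin\beta,-\cos\beta).$$
Write the center and velocity of disk $j\in\mathbb Z/N\mathbb Z$ as
$$\big(jL/N,\,(-1)^jH/2\big)+(-1)^j\delta z_j,\qquad (-1)^ju_j.$$
We measure time in units of $\delta$, so that $\dot z_j=u_j$. In these variables every disk obeys $e_y\cdot z_j\le0$ and is reflected by the rule of the top wall.

Call $(2n,2n+1)$ a bond of type 1 and $(2n-1,2n)$ a bond of type 2. Let $\bar z$ be the mean of the two $z_j$ on a bond of type $i$. The two centers differ by $e_i+2\delta(e_i-\bar z)$, so the disks do not overlap exactly when

$$\Phi_i(\bar z)=1-e_i\cdot\bar z+\delta|e_i-\bar z|^2\ge0.$$

At a collision the mean of the two $u_j$ is reflected specularly in the curve $\Phi_i=0$, and their difference is unchanged. For bounded $z_j$ and small $\delta$ there are no other contacts, because $2\sin\beta>1$ and $\cos\beta>0$. These equations depend smoothly on $\delta$, including at $\delta=0$.

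If all the $(z_j,u_j)$ are equal, they move as one billiard ball in the triangle
$$\{e_y\cdot z\le0,\ \Phi_1(z)\ge0,\ \Phi_2(z)\ge0\}.$$
First take $\delta=0$, and let $\rho_i=I-2e_ie_i^T$. The velocities

$$v_0=(\cos\psi,-\sin\psi),\qquad v_1=(-\cos\eta,\sin\eta),\qquad v_2=(\cos\phi,\sin\phi)$$

satisfy $\rho_1v_0=v_1$ and $\rho_2v_1=v_2$, and the wall sends $v_2$ to $v_0$. Moreover

$$v_0\cdot e_1=\cos(A/2-\eta)>0,\qquad v_1\cdot e_2=\cos(A/2+\eta)>0,$$
$$\sin(A+2\eta)\,v_0+\sin(2A)\,v_1+\sin(A-2\eta)\,v_2=0.$$

The three coefficients are positive by (2.8). They therefore define a closed triangular path, whose vertices are the strict maxima on the path of $e_1\cdot z$, $e_2\cdot z$ and $e_y\cdot z$. The corresponding support lines bound a triangle homothetic to the table. After scaling and translating, the path is a periodic orbit, a twisted version of Fagnano's orbit.

The return map of this orbit has multipliers $-f'(\phi)$ and $-D$, where

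$$D=\frac{\sin\psi}{\sin\phi}=\frac{1-\gamma}{1+\gamma},\qquad \gamma=\cot A\tan\eta\in(0,1).$$

By the implicit function theorem the orbit persists for small $\delta$. Its contraction $\alpha_*$ is close to $-\log(f'(\phi)D)>0$. We keep the names $v_0,v_1,v_2$ for its velocities.

### *D: Stability*

Near the synchronized orbit, a period consists of the collisions of type 1, then those of type 2, then those with the walls. Collisions in the same group involve different disks and commute. The flow over one period, started on the leg $v_0$, is therefore $C^1$. Its derivative on $\mathbb R^4\otimes\mathbb R^N$ is

$$M=U_3K_0U_2C_2U_1C_1U_0,\qquad C_i=K_i\otimes\Pi_i+I\otimes(I-\Pi_i).$$

Here $K_0,K_1,K_2$ are the $4\times4$ linearized collisions of the triangular billiard, and the $U_n$ are free flights. The matrices $K_0$ and $U_n$ act on each disk separately. The orthogonal projection $\Pi_i$ averages over the bonds of type $i$.

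Two orthogonal projections split a finite dimensional space into invariant lines and planes [15]. On each plane we can write
$$\Pi_i=h_ih_i^T,\qquad h_1=(1,0),\qquad h_2=(\cos\theta,\sin\theta).$$
Let $M(\theta)$ be the resulting $8\times8$ matrix. The ring of bonds is connected, so only constant vectors are fixed by both projections, and only alternating vectors are annihilated by both. These two lines form one block with $\theta=0$. Every other block has $0<\theta<\pi/2$ or is a summand of $M(\pi/2)$.

The determinant $\det(\zeta-M(\theta))$ is an even, $\pi$-periodic trigonometric polynomial in $\theta$. We can thus write
$$\det(\zeta-M(\theta))=P(\zeta,s,\delta),\qquad s=\sin^2\theta,$$
where $P$ is a polynomial in $\zeta$ and $s$, with coefficients continuous in $\delta$ and $\phi$. It does not depend on $N$. We use the variable $w=(\zeta-1)/(\zeta+1)$, in which the unit disk becomes $\operatorname{Re}w<0$.

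**Lemma 1.** *Let $\delta=0$. For $0<s\le1$ all roots of $P$ satisfy $|\zeta|<1$. For $s=0$ the root $\zeta=1$ is triple and the other five satisfy $|\zeta|<1$. For small $s$ the three roots near $w=0$ are the zeros of*

$$(w^2+d_1sw+d_0s)(w+d_2s),\qquad d_0,d_1,d_2>0, \tag{2.9}$$

*up to errors $O(s^2)$ in the coefficients of the two factors.*

*Proof.* At $\delta=0$ we have $K_i=\mathrm{diag}(\rho_i,\rho_i)$ for $i=1,2$, and $K_0=\mathrm{diag}(B,V)$. The position block is
$$B=I-\frac{(v_2-v_0)e_y^T}{\sin\phi}=I-(1+D)\begin{pmatrix}-\tan\eta\\1\end{pmatrix}e_y^T .$$
The velocity block $V$ sends $v_2$ to $v_0$. It sends a unit normal of $v_2$ to $f'(\phi)$ times a unit normal of $v_0$.

The free flights are block triangular, with the identity on the diagonal. Hence $P=P_BP_V$, where
$$P_G=\det\big(\zeta-(G\otimes I)R_2R_1\big),\qquad R_i=I-2(e_i\otimes h_i)(e_i\otimes h_i)^T.$$

Up to sign, $P_G$ is the determinant of $\zeta R_1-(G\otimes I)R_2$, which is a rank two perturbation of $(\zeta-G)\otimes I$. The matrix determinant lemma reduces it to a $2\times2$ determinant. The diagonal entries of the latter are independent of $\theta$, and the off-diagonal entries are proportional to $\cos\theta$. So $P_G$ is affine in $s$. Evaluating at $s=1$ and $s=0$ gives

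$$P_G=s\det(\zeta-G\rho_1)\det(\zeta-G\rho_2)+(1-s)\det(\zeta-G)\det(\zeta-G\rho_2\rho_1). \tag{2.10}$$

*Positions.* Put $k=\cos A$ and $\xi=\sin A\tan\eta$. The inequality $\eta<A/2$ says that $\xi<1-k$. Both $B$ and $B\rho_2\rho_1$ have eigenvalues $1$ and $-D$, while
$$\det(\zeta-B\rho_{1,2})=\zeta^2+(1+D)(k\mp\xi)\zeta+D.$$
By (2.10), $\frac14(1+\gamma)^2(1-w)^4P_B$ equals

$$sQ(w)+4(1-s)w^2(1+\gamma w)^2, \tag{2.11}$$

where
$$Q(w)=\big[(1-k)w^2+2\gamma w+1+k\big]^2-\xi^2(1-w^2)^2.$$

This polynomial has degree four for all $s\in[0,1]$. At $s=1$ it is a product of two quadratics with positive coefficients, so its roots have negative real part. We show that no root reaches the imaginary axis while $s>0$.

Since $Q(0)>0$, zero is not a root. Suppose that $w=i\omega\neq0$ is a root, and put
$$r=4(1-s)/s\ge0,\qquad g=1+k-(1-k)\omega^2.$$
The imaginary part of the equation gives $r\omega^2=2g$, so $0\le g<2$. The real part, divided by $s$, then equals
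$$-(2-g)(g+2\gamma^2\omega^2)-\xi^2(1+\omega^2)^2<0,$$
a contradiction.

For small $s$, split off from (2.11) the quadratic factor with the two small roots. The complementary factor is $4+8\gamma w+O(w^2)+O(s)$. Comparing constant and linear terms gives
$$d_0=\tfrac14\big((1+k)^2-\xi^2\big)>0,\qquad d_1=\tfrac12\gamma(1-k^2+\xi^2)>0.$$

*Velocities.* The matrix $(V\otimes I)R_2R_1$ has norm at most 1, and $V$ preserves length only along $v_2$. An eigenvector with $|\zeta|=1$ must therefore have the form $v_0\otimes h$, with
$$R_1(v_0\otimes h)=\zeta R_2(v_2\otimes h).$$

Write $v_0=v_1+J_1e_1$ and $v_2=v_1-J_2e_2$, with $J_1,J_2>0$. Also write $v_1=\kappa_1e_1+\kappa_2e_2$. Both $\kappa_i$ are non-zero, because $\cos(\beta\pm\eta)>0$. The components of the equation along $e_1$ and $e_2$ are
$$(1-\zeta)\kappa_1h+J_1(I-\Pi_1)h=0,\qquad (1-\zeta)\kappa_2h+\zeta J_2(I-\Pi_2)h=0.$$

If $\zeta\ne1$, both projections annihilate $h$. Then $v_0=\zeta v_2$, which is impossible since $0<\phi+\psi<\pi$. If $\zeta=1$, both projections fix $h$, so $s=0$ and $h$ is parallel to $h_1$.

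Thus the only root on the unit circle is $\zeta=1$ at $s=0$. It is simple, since a matrix of norm at most 1 has no Jordan block on the unit circle. By (2.10), $P_V(1,s)=sP_V(1,1)$, and we have just shown that $P_V(1,1)\neq0$. So this root moves with non-zero speed as $s$ increases. It is real and must enter the disk, which gives $d_2>0$. ∎

For fixed $N$, Lemma 1 and continuity already give a sink. To make $\delta_0$ independent of $N$ we must control long waves, for which $s\to0$. This is done with the conservation laws.

**Lemma 2.** *For every small $\delta$, the root $\zeta=1$ of $P(\cdot,0,\delta)$ has multiplicity at least three, and $P(1,s,\delta)=O(s^2)$.*

*Proof.* Let $T=(v_0,0)$ and $X=(e_x,0)$ in $\mathbb R^4$, the time shift and the translation. Let $E_i$ be the covector $(dz,du)\mapsto v_i\cdot du$. Free flights preserve $T$, $X$ and each $E_i$, and $K_0X=X$. Conservation of speed gives
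$$E_1K_1=E_0,\qquad E_2K_2=E_1,\qquad E_0K_0=E_2.$$

Hence $M(0)$ fixes the vectors $Y_1=T\otimes h_1$ and $Y_2=X\otimes h_1^\perp$. It also fixes the covector $E=E_0\otimes h_1$, which vanishes on both vectors. This proves the first claim.

Next we show that $E\,(M(\theta)-I)\,Y_i=0$ for all $\theta$. Just before the collisions of type 2, $Y_1$ has become $(v_1,0)\otimes h_1$ and $Y_2$ is unchanged. Neither has a velocity component. The pull-back of $E$ to that moment is
$$E_1\otimes\Pi_2h_1+E_2\otimes(I-\Pi_2)h_1,$$
which sees only velocity components. So both pairings vanish.

Write $M(\theta)-I$ using a basis of vectors that begins with $Y_1,Y_2$ and a basis of covectors that begins with $E$. The first two columns and the first row are $O(\theta)$, and the two entries where they cross vanish identically. The determinant is thus $O(\theta^3)$. Being even in $\theta$, it is $O(\theta^4)$. ∎

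*Proof of Theorem 1.* For $(s,\delta)$ near $(0,0)$, the three roots near $w=0$ are the zeros of a real cubic
$$w^3+c_2w^2+c_1w+c_0.$$
Their power sums are contour integrals of the logarithmic derivative of $P$. Hence the $c_i$ are analytic in $s$, with all $s$-derivatives jointly continuous in $(s,\delta,\phi)$.

By Lemma 2, $c_i(0,\delta)=0$ and $c_0=O(s^2)$. Therefore $c_2/s$, $c_1/s$ and $c_0/s^2$ are jointly continuous. By (2.9), their values at $(0,0)$ are $d_1+d_2$, $d_0$ and $d_0d_2$. The Routh–Hurwitz conditions
$$c_2>0,\qquad c_0>0,\qquad c_1c_2>c_0$$
thus hold for $0<s\le s_0$ and $\delta<\delta_0$, if $s_0$ and $\delta_0$ are small. The other five roots stay inside the disk by continuity. After decreasing $\delta_0$, so do all eight roots for $s\in[s_0,1]$, by Lemma 1 and compactness. These choices are locally uniform in $\phi$, and none involves $N$.

For every even $N$, then, $M$ has the eigenvalue 1 exactly three times, and all its other eigenvalues lie inside the unit circle. Fixing the energy, factoring out translations and passing to a Poincaré section removes these three eigenvalues. So the orbit is exponentially attracting. Along nearby trajectories the successive values of $\alpha$ converge exponentially to $\alpha_*$. Each period contains $N/2$ collisions with each wall, and (2.7) follows. ∎

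## 3. Local fluctuations

We now use the rule (2.2), with any $b>0$ and any $N\ge2$. Put
$$\lambda=\frac b{\pi+b},\qquad a=\log\Big(1+\frac\pi b\Big),\qquad \eta_{\max}=\tfrac12\max_\phi\,(\phi-f(\phi)).$$
We assume that there is room for one free lane:

> **(R)** $N-1$ disks can be placed without touching, with centers in an open rectangle of width $L-2-H\tan\eta_{\max}$ and height $H$.

In [4] one has $\eta_{\max}<0.05$, and the side of the box is about $2.7\sqrt N$ diameters. A square grid shows that (R) holds for all the systems simulated there.

**Theorem 2.** *Assume (R). Let $\Lambda$ be the top wall. If $\lambda$ is irrational, as for $b=25$, $\Lambda$ may also be any finite union of arcs of the walls, of total length strictly between $0$ and $2L$. Then for $0\le t_1+t_2\le2$,*

$$\lim_{\tau\to\infty}\frac1\tau\log\big\langle e^{-t_1\alpha^\Lambda_\tau-t_2\bar\alpha^\Lambda_\tau}\big\rangle=|t_1-t_2|\,\log\Big(1+\frac\pi b\Big). \tag{3.1}$$

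*For all other real $t_1,t_2$, the lower limit is at least the right hand side.*

The answer is independent of $N$, of the density and of the size of $\Lambda$. A local law with slope $\chi$, valid uniformly over the distribution, would give $\langle e^{-\chi\alpha^\Lambda_\tau}\rangle=e^{o(\tau)}$. Theorem 2 excludes this for every $\chi\neq0$.

For the top wall we can estimate the probabilities themselves, after any number $m$ of relaxation steps. Put
$$W_{m,\tau}(y)=\mu\big\{|\alpha^\uparrow_\tau\circ S^m-y|\le1\big\}.$$

**Theorem 3.** *Assume (R) and let $0<a'<a$. There is $c>0$ such that for all large $\tau$, all $m\ge0$ and all $|y|\le a'\tau$,*

$$W_{m,\tau}(y)\ge c\,\tau^{-1}(m+\tau)^{-2(N-1)}. \tag{3.2}$$

*Consequently, uniformly in these $y$,*

$$\frac1\tau\log\frac{W_{m,\tau}(y)}{W_{m,\tau}(-y)}=O\Big(\frac{\log(m+\tau)}\tau\Big), \tag{3.3}$$

*so the local slope is zero whenever $m=e^{o(\tau)}$. The threshold $a$ is sharp for $m=0$: for $q>a$,*

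$$\mu\{\alpha^\uparrow_\tau\le-q\tau\}\le e^{-2(q-a)\tau}. \tag{3.4}$$

In the normalized variable of [4], the range of (3.3) is $|p|<2a/\langle\alpha\rangle_+$. With the mean contractions tabulated there, it contains $|p|\le10$.

We need two lemmas.

**Lemma 3.** *We have $|\alpha|\le2a$. Moreover $\alpha(\phi)\to2a$ as $\phi\to0$, and $\alpha(\phi)\to-2a$ as $\phi\to\pi$.*

*Proof.* The derivative $f'$ increases from $\lambda$ to $1/\lambda$, which gives the two limits. It also gives
$$\lambda\phi\le\psi\le\phi,\qquad \lambda(\pi-\psi)\le\pi-\phi\le\pi-\psi.$$
By concavity of the sine, $\lambda\le\sin\psi/\sin\phi\le1/\lambda$. Now use (2.3). ∎

Consider a single disk that hits the top wall at angle $\phi$. It reaches the bottom wall at angle $\pi-\psi$ and, by (2.1), returns to the top at angle $\phi$. Its contractions therefore alternate between $\alpha(\phi)$ at the top and $-\alpha(\phi)$ at the bottom.

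In one round trip the disk advances by $H(\cot\phi+\cot\psi)$. If its speed is $v$, its mean horizontal velocity is $\kappa v$, where $\kappa=\cos A/\cos\eta$. In the frame moving with this velocity, it goes back and forth along a segment of horizontal extent $H\tan\eta$.

**Lemma 4.** *Assume (R), and let $K\subset(0,\pi)$ be compact. There is $c>0$ such that the following holds for every measurable $\mathcal E\subset(\mathbb R/L\mathbb Z)\times K$ and every $n\ge1$. Consider the states in which disk 1 hits the top wall with position and angle $(x,\phi)\in\mathcal E$, and makes $n$ wall collisions before any other collision occurs. They have $\mu$-measure at least $c\,|\mathcal E|\,n^{-2(N-1)}$.*

*Proof.* Use as coordinates $x$, $\phi$, and the positions and velocities of the other disks. The energy determines the speed $v$ of disk 1. In these coordinates the density of $\mu$ is proportional to $v\sin\phi$.

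By (R), the other centers can be placed with abscissas in
$$(x+H\tan\eta_{\max}+1,\ x+L-1).$$
There is a set of such placements, of volume bounded below, with a fixed positive clearance from the lane of disk 1, from the walls and from one another.

Define $v_*\ge1$ by $v_*^2(1+(N-1)\kappa^2)=N$, and give each of the other disks a velocity within $\varepsilon$ of $\kappa v_*e_x$. Then $v=v_*+O(\varepsilon)$. In the frame moving with velocity $\kappa v\,e_x$, disk 1 stays in its lane and the others have speed $O(\varepsilon)$.

The $n$ collisions take a time $O(n)$, uniformly for $\phi\in K$. If $\varepsilon$ is a small multiple of $1/n$, the clearance is not used up in that time. The allowed velocities have volume proportional to $\varepsilon^{2(N-1)}$. ∎

*Proof of Theorem 2.* Put $\bar t=(t_1+t_2)/2$. By Lemma 3,
$$-t_1\alpha^\Lambda_\tau-t_2\bar\alpha^\Lambda_\tau
=-\bar t\alpha_\tau-\tfrac12(t_1-t_2)(\alpha^\Lambda_\tau-\bar\alpha^\Lambda_\tau)
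\le-\bar t\alpha_\tau+|t_1-t_2|a\tau .$$
By (2.5), $\langle e^{-\alpha_\tau}\rangle=1$. Jensen's inequality then gives $\langle e^{-\bar t\alpha_\tau}\rangle\le1$ for $0\le\bar t\le1$. So for every $\tau$,

$$\big\langle e^{-t_1\alpha^\Lambda_\tau-t_2\bar\alpha^\Lambda_\tau}\big\rangle\le e^{|t_1-t_2|a\tau}. \tag{3.5}$$

For the lower bound we may assume $t_1\le t_2$, because (2.5) makes the average invariant under $t_i\to1-t_i$. We need single-disk orbits, with arbitrarily small $\phi$, whose top collisions all lie in $\Lambda$ and whose bottom collisions all lie outside it. If $\Lambda$ is the top wall, every orbit has this property.

In the general case, $\Lambda$ contains an open arc of one wall and misses an open arc of the other. By symmetry we may take the first arc on top. For large integers $j$ choose $\phi_j\to0$ with
$$H(\cot\phi_j+\cot\psi_j)=jL.$$
Such an orbit always hits the same top point and the same bottom point. The two points are offset by $H\cot\psi_j$.

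Taylor expansion shows that $\cot f(\phi)-\lambda^{-1}\cot\phi$ has a finite limit as $\phi\to0$. Hence
$$H\cot\psi_j=\frac{jL}{1+\lambda}+\text{const}+o(1).$$
For irrational $\lambda$ these offsets are dense modulo $L$. So for arbitrarily large $j$ we can put the two points inside the two arcs.

Fix such an orbit, with angle $\phi$. It keeps the required property for $\tau$ collisions if $x$ varies in a small fixed interval and the angle varies by a small multiple of $1/\tau$. By Lemma 4, the exponent in (3.1) then equals
$$(t_2-t_1)\,\alpha(\phi)\,\tau/2+O(1)$$
on a set of measure at least $c\,\tau^{-(2N-1)}$. Let $\tau\to\infty$, then let $\phi\to0$ and use Lemma 3. ∎

*Proof of Theorem 3.* Apply Lemma 4 with $n=m+\tau$. On the resulting orbits
$$\alpha^\uparrow_\tau\circ S^m=n_\uparrow\alpha(\phi),$$
where $n_\uparrow=\tau/2+O(1)$ is the number of even integers in $[m,m+\tau)$. For large $\tau$ we have $|y|/n_\uparrow\le a+a'<2a$. By Lemma 3 and continuity, the equation $n_\uparrow\alpha(\phi)=y$ has a solution in a fixed compact subinterval of $(0,\pi)$.

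Since $\alpha$ is Lipschitz near that interval, $|n_\uparrow\alpha(\phi)-y|\le1$ on an interval of angles of length at least $c/\tau$. This proves (3.2). Since $W_{m,\tau}\le1$, (3.3) follows. Finally, (3.4) is Markov's inequality applied to (3.5) with $(t_1,t_2)=(2,0)$. ∎

Summing (3.2) over $y$ shows that the $n$-th absolute central moment of $\alpha_\tau^\uparrow$ under $\mu$ is at least of order $\tau^{n-2N+2}$. For $n>4N-4$ this exceeds the Gaussian order $\tau^{n/2}$. On the same orbits the total contraction satisfies $|\alpha_\tau|\le2a$. Thus the one-wall contraction retains a long memory on trajectories where the two walls cancel each other.

## 4. Conclusion

For the deterministic model of [3], the global law holds exactly in the transient sense. The stationary law fails on an open set of initial conditions, for every $b$ and every even $N$, in an open range of channel widths and densities that does not depend on $N$. For the dilute gas started from the Liouville measure, (3.1) gives the local generating function exactly, and the local slope is zero rather than a modified positive number.

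Two limitations should be kept in mind.

1) Theorem 1 concerns a dense channel with two rows of disks. The bound $\delta_0$ depends on the wall rule, and the basin depends on $N$. The theorem shows that reversibility, weak driving and many colliding particles together do not guarantee (2.4). It does not decide (2.4) for the dilute square boxes simulated in [4].

2) Theorem 3 allows any subexponential relaxation time, but not $m\to\infty$ before $\tau\to\infty$. Its proof gives zero slope for any SNS that assigns mass at least $e^{-o(1/\varepsilon)}$ to balls of radius $\varepsilon$ around the bouncing states of Lemma 4, locally uniformly. We have not proved that the SNS has this property. These states are also far too rare to have been sampled in [4], where the slope at large $\tau$ was inferred from the variance by a Gaussian approximation. That variance-based quantity may well have a positive limit. In the ensembles treated here, such a limit would not be the slope of a large deviation law.
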